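\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{On the multiple fibers of fibrations on rational surfaces}
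\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fibration on a smooth projective rational surface has at most two multiple fibers, and if there are two, then their multiplicities are coprime. In genus one, at most one multiple fiber is possible. We show that in higher genus every pair of coprime multiplicities occurs. More precisely, we determine all the values that the classical multiplicities and Campana's multiplicities of the fibers can take simultaneously. We also prove an analogue for fibrations of rational varieties over $\PP^n$.

If a fibration of genus $g$ on a rational surface has multiple fibers of multiplicities $p$ and $q$, then $g-1$ is a positive multiple of $pq$. All such genera are realized when $(p,q)$ is $(2,3)$, $(3,4)$ or $(3,5)$. In particular, the smallest genus in which two multiple fibers appear is $7$.
\end{abstract}

\maketitle

\tableofcontents

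\section{Introduction}
All varieties in this paper are defined over $\CC$.

Let $f\colon X\to B$ be a fibration from a smooth projective surface onto a smooth curve. Writing the fiber over $b\in B$ as $f^*b=\sum_i\mu_iE_i$ with distinct prime divisors $E_i$, one obtains two integers
\[
d_f(b):=\gcd_i\mu_i,\qquad m_f(b):=\min_i\mu_i .
\]
The first is the classical \emph{multiplicity} of the fiber, and the fiber is called \emph{multiple} if $d_f(b)>1$. It governs the relation between the fundamental groups of $X$ and $B$ (\cite{Xia91}). The second is the multiplicity used by Campana to define the orbifold base of $f$ (\cite{Cam04}). We study the values of these invariants when $X$ is rational, so that $B=\PP^1$.

Since a rational surface is simply connected, $f$ has at most two multiple fibers, and if there are two, then their multiplicities are coprime. In low genus, rationality is a much stronger restriction than this. A fibration of genus $0$ has no multiple fiber. A fibration of genus $1$ on a rational surface has at most one, and Halphen pencils realize every multiplicity (see \cite{Fuj90}). The simply connected elliptic surfaces with $p_g=0$ and two multiple fibers are the Dolgachev surfaces, which are not rational.

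\begin{ques}\label{ques: main}
Can a fibration on a smooth projective rational surface have more than one multiple fiber? If so, which multiplicities occur?
\end{ques}

The expectation that there is at most one multiple fiber goes back to the work of Gurjar and Zhang on open rational surfaces \cite{GZ96}; we quote this attribution from memory. Gurjar and Purnaprajna bounded the multiplicities of fibrations with a finite group action \cite{GP18}. Campana \cite{Cam05} and Stoppino \cite{Sto10} constructed fibrations on simply connected surfaces whose orbifold base is of general type; these surfaces are necessarily irrational.

For certain special pairs of multiplicities, one obtains rational examples from quotients $(C\times\PP^1)/G$, where $C$ is a curve and $G\subset\PGL_2(\CC)$ is finite (see Section~\ref{sec: isotrivial}). We have an unconfirmed recollection that an icosahedral example of this kind has been attributed to Koll\'ar, and we claim no priority for the mere existence of two multiple fibers. The multiplicities of these quotients are tied to the branching orders of $G$. Our main result answers Question~\ref{ques: main} in full.

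\begin{thm}[= Corollary~\ref{cor: coprime}]\label{thm: main1}
Let $p,q\geq2$ be integers. There is a fibration on a smooth projective rational surface with two multiple fibers of multiplicities $p$ and $q$ if and only if $\gcd(p,q)=1$.
\end{thm}

The two kinds of multiplicities can in fact be prescribed together.

\begin{thm}[= Lemma~\ref{lem: necessary} + Theorem~\ref{thm: realization}]\label{thm: main2}
Let $a_1,\dots,a_r\in\PP^1$ be distinct points, and let $m_i\geq2$ and $d_i\geq1$ be integers with $d_i\mid m_i$. The following are equivalent.
\begin{enumerate}
\item There is a fibration $f\colon X\to\PP^1$ on a smooth projective rational surface such that $m_f(a_i)=m_i$ and $d_f(a_i)=d_i$ for all $i$, and $m_f(b)=1$ for all other points $b$.
\item We have $\sum_i\left(1-\frac1{m_i}\right)<2$, at most two of the $d_i$ are greater than $1$, and the $d_i$ are pairwise coprime.
\end{enumerate}
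\end{thm}

Thus the orbifold bases, in the sense of Campana, of fibered rational surfaces are exactly the Fano orbifold curves with finite multiplicities. For instance, $(m_1,m_2,m_3)=(2,3,5)$ occurs.

We describe the idea of the proof, which is given in Section~\ref{sec: realization}. It is easy to find a \emph{pencil} with two multiple members. A classical example is spanned by $A^p$ and $A'^q$, where $A$ and $A'$ are general ternary forms of degrees $q$ and $p$ (cf.~\cite{Oka75}). The multiplicities are lost when the base points are resolved, because the exceptional curves enter the fibers with the wrong coefficients. One can correct these coefficients by extracting roots, as in the covering trick of Bloch and Gieseker \cite{BG71}, but roots of the members themselves tend to disconnect the fibers or to destroy rationality. We observe that the branch curve only needs to agree with the members \emph{to finite order at the base points}. Finitely many jets of smooth curves lie on the graph of a polynomial, and a cyclic cover of $\Aa^2$ branched along such a graph is again $\Aa^2$.

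Section~\ref{sec: genus} concerns the genus of the fibers.

\begin{thm}[= Proposition~\ref{prop: genus} + Theorem~\ref{thm: genus 7} + Proposition~\ref{prop: isotrivial}]\label{thm: main3}
Let $p,q\geq2$ be coprime integers.
\begin{enumerate}
\item If a fibration of genus $g$ on a smooth projective rational surface has multiple fibers of multiplicities $p$ and $q$, then $g=pqe+1$ for some integer $e\geq1$.
\item If $(p,q)$ is $(2,3)$, $(3,4)$ or $(3,5)$, then every $e\geq1$ occurs.
\end{enumerate}
In particular, a fibration of genus $g\leq6$ on a rational surface has at most one multiple fiber, and this fails for $g=7$.
\end{thm}

The example of genus $7$ needs a separate construction. Its triple fiber can be supported on any smooth plane quartic.

Finally, in Section~\ref{sec: higher}, we treat bases of higher dimension. The argument there uses explicit equations, and for $n=1$ it gives a second, independent proof of Theorem~\ref{thm: main1}.

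\begin{thm}\label{thm: main4}
Let $n\geq1$, let $H_0,\dots,H_n\subset\PP^n$ be the coordinate hyperplanes, and let $m_0,\dots,m_n$ be positive integers. The following are equivalent.
\begin{enumerate}
\item There are a smooth projective rational variety $X$ of dimension $n+1$ and a fibration $f\colon X\to\PP^n$ such that, for each $i$, the greatest common divisor of the coefficients of $f^*H_i$ is $m_i$.
\item The $m_i$ are pairwise coprime.
\end{enumerate}
\end{thm}

\medskip

\noindent{\bf Notation and Conventions.}
\begin{itemize}[leftmargin=*]
\item A \emph{fibration} is a surjective morphism with connected fibers between smooth projective varieties. The \emph{genus} of a fibration of relative dimension one is the genus of its general fiber. We do not assume relative minimality.
\item Let $\psi\colon S\dashrightarrow B$ be a dominant rational map from a smooth projective surface to a smooth projective curve. For $b\in B$, we write $\psi^*b$ for the corresponding member of the pencil. An irreducible curve on $S$ is \emph{horizontal} if $\psi$ is not constant on it.
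\item The maximal ideal of the ring of holomorphic germs at a point $Q$ is denoted by $\fm_Q$.
\end{itemize}

\section{Preliminaries}
We refer to \cite{BHPV04} for standard facts about surfaces. A smooth projective rational variety is simply connected, and its Picard group is torsion free. A surjective morphism $X\to B$ of smooth projective varieties is a fibration if and only if $\CC(B)$ is algebraically closed in $\CC(X)$.

\subsection{Kummer extensions}
We will check that fibers are connected by the following standard criterion.

\begin{lem}\label{lem: Kummer}
Let $k\supset\CC$ be a field, $Y$ a smooth projective geometrically integral curve over $k$, and $N$ a positive integer. Let $z_1,\dots,z_s\in k(Y)^*$. Assume that the divisors $\Div(z_1),\dots,\Div(z_s)$ are linearly independent modulo $\ell$ for every prime $\ell\mid N$. Then $k$ is algebraically closed in $k(Y)\big(z_1^{1/N},\dots,z_s^{1/N}\big)$.
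\end{lem}
\begin{proof}
A closed point of $Y$ splits into distinct reduced points over $\bar k$, so the hypothesis also holds on $Y_{\bar k}$. If $\prod_i z_i^{c_i}$ is an $N$-th power in $\bar k(Y)$, then $\sum_ic_i\Div(z_i)\equiv0\pmod N$, and hence $N\mid c_i$ for all $i$. By Kummer theory,
\[
\bar k(Y)[y_1,\dots,y_s]/(y_1^N-z_1,\dots,y_s^N-z_s)
\]
is a field. This ring is the base change to $\bar k$ of the extension in question, and the lemma follows.
\end{proof}

\subsection{Restrictions on the multiplicities}
The next lemma is classical. We include a proof for completeness.

\begin{lem}\label{lem: necessary}
Let $f\colon X\to\PP^1$ be a fibration on a smooth projective rational surface.
\begin{enumerate}
\item We have $\sum_{b\in\PP^1}\left(1-\frac1{m_f(b)}\right)<2$.
\item There are at most two multiple fibers, and if there are two, then their multiplicities are coprime.
\end{enumerate}
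\end{lem}
\begin{proof}
(1) Choose a morphism $\PP^1\to X$ whose composite $R\colon\PP^1\to\PP^1$ with $f$ is not constant. Each point of $R^{-1}(b)$ has ramification index at least $m_f(b)$. The Riemann--Hurwitz formula gives
\[
-2\geq\deg R\cdot\left(-2+\sum_b\left(1-\frac1{m_f(b)}\right)\right).
\]

(2) Suppose that the statement fails. Then there is a connected Galois cover $B'\to\PP^1$ of degree greater than $1$ whose ramification index over each $b$ divides $d_f(b)$. Indeed, if two multiplicities have a common factor, we take a cyclic cover. If there are three multiple fibers, we use the fact that any three integers $\geq2$ are the ramification indices of a Galois cover of $\PP^1$ with three branch points (\cite{Fox52}).

The normalization of $X\times_{\PP^1}B'$ is irreducible because $f$ is a fibration. It is unramified over $X$ in codimension one by Abhyankar's lemma, and so it is \'etale over $X$ by purity. This is impossible, as $X$ is simply connected.
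\end{proof}

\section{Realization of prescribed multiplicities}\label{sec: realization}

\subsection{Pencils on Hirzebruch surfaces}
We first construct pencils whose members have the desired multiplicities and whose base points have a simple form.

\begin{nota}\label{nota: G}
Let $G\subset\PGL_2(\CC)$ be a nontrivial finite group, and let $\pi\colon\PP^1\to B:=\PP^1/G$ be the quotient map. For $b\in B$, let $n_b$ be the ramification index of $\pi$ over $b$.

Let $P\in\PP^1$ be a ramification point, and put $n=n_{\pi(P)}$. We choose an affine coordinate $u_P$ on $\PP^1$ which vanishes at $P$ and in which the stabilizer of $P$ is generated by
\[
\gamma_P\colon u_P\longmapsto \exp(2\pi\sqrt{-1}/n)\,u_P .
\]
Then $g\gamma_Pg^{-1}=\gamma_{g(P)}$ for $g\in G$. The map $\pi$ is a rational function of $u_P^n$, and this rational function is unramified at $0$.
\end{nota}

\begin{defn}
Let $P_1,\dots,P_s$ be ramification points of $\pi$, not necessarily distinct, and let $e_1,\dots,e_s$ be positive integers. The sequence $(P_j,e_j)_{1\leq j\leq s}$ is \emph{admissible} if the elements $g_j:=\gamma_{P_j}^{e_j}$ generate $G$ and satisfy $g_1\cdots g_s=1$. In this case we write $n_j:=n_{\pi(P_j)}$, and for $b\in B$ we put
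\[
I_b:=\{n_b\}\cup\{e_j\mid \pi(P_j)=b\}.
\]
\end{defn}

\begin{lem}\label{lem: pencil}
Let $(P_j,e_j)_{1\leq j\leq s}$ be admissible. Then there are a Hirzebruch surface $S$, distinct fibers $F_1,\dots,F_s$ of its ruling, points $Q_j\in F_j$, and a rational map $\psi\colon S\dashrightarrow B$ with the following properties.
\begin{enumerate}
\item The map $\psi$ is regular outside $\{Q_1,\dots,Q_s\}$, and a general fiber of the ruling is horizontal.
\item For each $b\in B$, there is an irreducible curve $D_b$, different from the $F_j$, such that
\[
\psi^*b=n_bD_b+\sum_{\pi(P_j)=b}e_jF_j .
\]
In particular, $\CC(B)$ is algebraically closed in $\CC(S)$.
\item There are analytic coordinates $(\xi_j,\zeta_j)$ centered at $Q_j$ in which $\psi$ is obtained from $\pi$ by the substitution
\begin{equation}\label{eq: local form}
u_{P_j}^{n_j}=\xi_j^{e_j}/\zeta_j^{n_j}.
\end{equation}
\end{enumerate}
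\end{lem}
\begin{proof}
Let $T$ be a projective line with affine coordinate $x$. Choose distinct $c_1,\dots,c_s\in\CC$, and put $T^\circ=T\setminus\{c_1,\dots,c_s\}$. Since $g_1\cdots g_s=1$, there is a flat $\PP^1$-bundle $S^\circ\to T^\circ$ whose holonomy along a standard loop around $c_j$ is $g_j$. In other words, $S^\circ$ carries a multivalued holomorphic map $\tilde u$ to $\PP^1$, each branch of which is an isomorphism on the fibers, and a fixed branch is changed by $g_j$ along the $j$-th loop. The map $\psi:=\pi\circ\tilde u$ is single valued.

Put $\xi_j=x-c_j$. Over a small punctured disc around $c_j$, the corresponding branch of $u_{P_j}\circ\tilde u$ has the same monodromy as $\xi_j^{e_j/n_j}$. Hence
\[
\zeta_j:=\xi_j^{e_j/n_j}\big/(u_{P_j}\circ\tilde u)
\]
is a single valued fiber coordinate. We use it to extend $S^\circ$ across $c_j$ by a fiber $F_j$. The result is a holomorphic $\PP^1$-bundle $S\to T$, that is, a Hirzebruch surface.

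Formula \eqref{eq: local form} holds in a neighborhood of the whole fiber $F_j$. Therefore $\psi$ is meromorphic, hence rational, and its only point of indeterminacy on $F_j$ is $Q_j=\{\xi_j=\zeta_j=0\}$. The same formula shows that $F_j$ appears in $\psi^*(\pi(P_j))$ with coefficient $e_j$. This gives (1) and (3).

On $S^\circ$, the divisor $\psi^*b$ is $n_b$ times an unramified cover of $T^\circ$ with fiber $\pi^{-1}(b)$. This cover is connected, because the holonomy group $G$ acts transitively on $\pi^{-1}(b)$. We let $D_b$ be its closure. A general member of the pencil is then reduced and irreducible, which gives the last assertion of (2).
\end{proof}

\subsection{Rational covers with prescribed jets of the branch curve}

\begin{lem}\label{lem: interpolation}
In the situation of Lemma~\ref{lem: pencil}, let $k$ be a positive integer. Then there are $w,z\in\CC(S)$ such that the following holds.
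\begin{enumerate}
\item $\CC(S)=\CC(w,z)$.
\item For each $j$, the function $z$ is regular at $Q_j$, and $z-\epsilon_j\xi_j\in\fm_{Q_j}^k$ for some holomorphic unit $\epsilon_j$.
\item Every component of $\Div(z)$ is horizontal, and one of them has coefficient $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be a general fiber of the ruling, and let $\Sigma$ be a general member of a very ample linear system of degree one on $F$. Then $\Sigma$ is a section. Both $F$ and $\Sigma$ are horizontal, and they avoid the points $Q_j$. The open set $U=S\setminus(F\cup\Sigma)$ is an $\Aa^1$-bundle over $\Aa^1$, so $U\cong\Aa^2$.

Take general linear coordinates $(w,w')$ on $U$. Then the numbers $w_j:=w(Q_j)$ are distinct, and near $Q_j$ the smooth curve $\{\xi_j=0\}$ is a graph $w'=\phi_j(w)$. Thus $w'-\phi_j(w)=\epsilon_j\xi_j$ for a unit $\epsilon_j$. By Hermite interpolation, there is a polynomial $\Phi$ such that
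\[
\Phi(w)\equiv\phi_j(w)\pmod{(w-w_j)^k}\qquad\text{for all }j,
\]
and whose graph passes through two further general points of $U$. The last condition makes the graph horizontal.

Put $z=w'-\Phi(w)$. Properties (1) and (2) are clear. The divisor of $z$ is the closure of the graph, with coefficient $1$, plus a divisor supported on $F\cup\Sigma$. This proves (3).
\end{proof}

\begin{prop}\label{prop: key}
Let $(P_j,e_j)_{1\leq j\leq s}$ be admissible. Then there is a fibration $f\colon X\to B$ on a smooth projective rational surface such that
\[
m_f(b)=\min I_b,\qquad d_f(b)=\gcd I_b\qquad\text{for all }b\in B .
\]
\end{prop}
\begin{proof}
Let $S$ and $\psi$ be as in Lemma~\ref{lem: pencil}. Put $N=|G|$, and take $w,z$ as in Lemma~\ref{lem: interpolation} with $k=2N$. Let $y$ be an $N$-th root of $z$. The field
\[
\CC(S)(y)=\CC(w,y)
\]
is purely transcendental. Choose a smooth projective model $X$ of this field on which both $h\colon X\to S$ and $f:=\psi\circ h$ are morphisms. Then $X$ is rational.

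By Lemma~\ref{lem: interpolation}(3), the function $z$ has a simple zero on the generic fiber of $\psi$. So Lemma~\ref{lem: Kummer} shows that $f$ is a fibration.

Fix $b\in B$. Again by Lemma~\ref{lem: interpolation}(3), $z$ is a unit at the generic point of every component of $\psi^*b$, so $h$ is \'etale over these points. Hence every element of $I_b$ occurs as a coefficient of $f^*b$. It remains to prove the following.

\begin{claim}\label{claim: coefficient}
Let $E$ be a component of $f^*b$, with coefficient $\mu$. Then $\mu\geq\min I_b$, and $\gcd I_b$ divides $\mu$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim: coefficient}.}
Suppose first that $h(E)$ is not one of the points $Q_j$. Then $f^*b=h^*(\psi^*b)$ near a general point of $E$. So the positive integer $\mu$ is a non-negative integral combination of elements of $I_b$, and the claim holds.

Now suppose that $h(E)=Q_j$, and put
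\[
\alpha=\ord_E(h^*\xi_j)>0,\qquad \beta=\ord_E(h^*\zeta_j)>0 .
\]

\noindent\textbf{Case 1: $\alpha<2N\beta$.} Every element of $\fm_{Q_j}^{2N}$ vanishes along $E$ to order at least $2N\min\{\alpha,\beta\}>\alpha$. By Lemma~\ref{lem: interpolation}(2), we have
\[
\alpha=\ord_E(z)=N\ord_E(y).
\]
As $n_j$ divides $N$, the function $h^*\xi_j$ has a holomorphic $n_j$-th root near a general point of $E$. By \eqref{eq: local form}, near such a point $f$ factors as a holomorphic map to $\PP^1$ followed by $\pi$. Therefore $\mu$ is a positive multiple of $n_b\in I_b$.

\smallskip

\noindent\textbf{Case 2: $\alpha\geq2N\beta$.} The order along $E$ of the right hand side of \eqref{eq: local form} is
\[
e_j\alpha-n_j\beta\geq(2N-n_j)\beta\geq n_j>0 .
\]
It follows that $b=\pi(P_j)$ and $\mu=e_j\alpha-n_j\beta$. Thus $\mu\geq n_j$, and $\gcd(e_j,n_j)$ divides $\mu$. Since $e_j$ and $n_j$ both belong to $I_b$, the claim follows.
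\end{proof}

\subsection{Proofs of Theorems~\ref{thm: main1} and \ref{thm: main2}}
The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm: main2} is Lemma~\ref{lem: necessary}. We prove the converse.

\begin{thm}\label{thm: realization}
Let $a_i,m_i,d_i$ ($1\leq i\leq r$) satisfy condition (2) of Theorem~\ref{thm: main2}. Then there is a fibration as in condition (1) of that theorem.
\end{thm}
\begin{proof}
The inequality $\sum_i(1-1/m_i)<2$ gives $r\leq3$. We choose the group $G$ of Notation~\ref{nota: G} as follows.
\begin{itemize}[leftmargin=*]
\item If $r=3$, then $\sum_i1/m_i>1$. We take the finite subgroup of $\PGL_2(\CC)$ with branching orders $m_1,m_2,m_3$.
\item If $r\leq2$, we add points with $m_i=d_i=1$ so that $r=2$. We take the cyclic group of order $2m_1m_2$.
\end{itemize}
In both cases we identify $B$ with $\PP^1$ so that the branch points of $\pi$ are $a_1,\dots,a_r$ and $m_i\mid n_{a_i}$.

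For each $i$ and each $P\in\pi^{-1}(a_i)$, consider the block
\[
(P,m_i),\quad (P,3n_{a_i}-m_i),\quad (P,m_i+d_i),\quad (P,3n_{a_i}-m_i-d_i).
\]
We concatenate all these blocks into one sequence. The four exponents in a block are at least $m_i$ and are divisible by $d_i$, and the same is true of $n_{a_i}$. Hence
\[
\min I_{a_i}=m_i,\qquad \gcd I_{a_i}=d_i,\qquad I_b=\{1\}\ \text{ for } b\notin\{a_1,\dots,a_r\}.
\]
By Proposition~\ref{prop: key}, it suffices to show that the sequence is admissible.

The product of the four group elements in a block is $1$. Let $H\subset G$ be the subgroup generated by the elements of all the blocks. It is normal, and it contains $\gamma_P^{d_i}$ for every $P\in\pi^{-1}(a_i)$. Since $B$ has genus $0$, the group $G$ is generated by elements $\gamma_1,\dots,\gamma_r$ with $\gamma_1\cdots\gamma_r=1$, where $\gamma_i$ generates the stabilizer of a point over $a_i$. The order of $\gamma_i$ in $G/H$ divides $d_i$. So all but at most two of the $\gamma_i$ are trivial in $G/H$. The remaining two are inverse to each other and have coprime orders, so they are trivial too. Thus $H=G$.
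\end{proof}

\begin{cor}\label{cor: coprime}
Two integers $p,q\geq2$ are the multiplicities of two multiple fibers of a fibration on a smooth projective rational surface if and only if they are coprime.
\end{cor}
\begin{proof}
Use Lemma~\ref{lem: necessary}, and apply Theorem~\ref{thm: realization} with $m_1=d_1=p$ and $m_2=d_2=q$.
\end{proof}

\section{The genus of fibrations with two multiple fibers}\label{sec: genus}
The construction of Section~\ref{sec: realization} makes no attempt to keep the genus small. In this section we find a necessary condition on the genus, and we show that it is sufficient for three pairs of multiplicities.

\subsection{A lower bound}

\begin{prop}\label{prop: genus}
Let $f\colon X\to\PP^1$ be a fibration of genus $g$ on a smooth projective rational surface, with two multiple fibers of multiplicities $p$ and $q$. Then $g=pqe+1$ for some integer $e\geq1$. In particular, $g\geq7$.
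\end{prop}
\begin{proof}
Let $pA$ and $qA'$ be the multiple fibers, and let $F$ be a general fiber. By Lemma~\ref{lem: necessary}, there are integers $a,a'$ with $aq+a'p=1$. The divisor $L=aA+a'A'$ satisfies $pqL\sim F$. Hence $L^2=0$, and so $K_X\cdot L=2e$ for an integer $e$. Adjunction gives $g=pqe+1$, and the Riemann--Roch theorem gives $\chi(\sO_X(L))=1-e$. It suffices to show that $h^0(L)=h^2(L)=0$.

If $K_X-L$ were linearly equivalent to an effective divisor, then so would be $pqK_X\sim pq(K_X-L)+F$. This is impossible on a rational surface, so $h^2(L)=0$.

Suppose that $D\in|L|$. Then $D\neq0$ and $D\cdot F=D^2=0$. By Zariski's lemma \cite[III.8.2]{BHPV04}, $D$ is a non-negative rational combination of fibers. As $D$ is integral, it is a sum of divisors of the form $f^*b/d_f(b)$. Each of these is numerically equivalent to $F$, $F/p$ or $F/q$. This contradicts $D\equiv F/(pq)$, so $h^0(L)=0$.
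\end{proof}

\subsection{Fibrations of genus seven}

\begin{thm}\label{thm: genus 7}
Let $C$ be a smooth plane quartic. Then there is a fibration of genus $7$ on a smooth projective rational surface which has a fiber $3C$ and a fiber of multiplicity $2$.
\end{thm}
\begin{proof}
The proof has four steps.

\medskip

\noindent\textbf{Step 1.} We find $\eta\in\Pic^0(C)$ of order $3$ such that $M:=K_C-\eta$ defines a base point free pencil.

For $\eta\neq0$ we have $h^0(M)=2$. By the Riemann--Roch theorem, a point $P$ is a base point of $|M|$ if and only if $\eta\sim Q-P$ for some point $Q$. If $\eta$ has order $3$, this forces $3P\sim3Q$, so that $P$ and $Q$ are distinct Weierstrass points. There are at most $24\cdot23=552$ such pairs, whereas $\Pic^0(C)$ has $3^6-1=728$ elements of order $3$. So a suitable $\eta$ exists.

\medskip

\noindent\textbf{Step 2.} We map $C$ birationally onto a curve in $\PP^1\times\PP^1$ with only double points.

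Since $\dim\Pic^6(C)=3$, we can choose a divisor $M'$ of degree $6$ which is not linearly equivalent to $K_C+M-P-Q$ for any $P,Q\in C$. The system $|M'|$ is base point free and has dimension $3$. For $i\in\{2,3\}$, the effective divisors $Z$ of degree $i$ contained in a member of $|M|$ form a family of dimension one. Let $W_i\subset|M'|$ be the set of members containing some such $Z$.

If $\deg Z=3$, then $Z\sim M-Q$ for a point $Q$. Our choice of $M'$ gives $h^0(K_C-M'+Z)=0$, and hence $h^0(M'-Z)=1$. Thus $\dim W_3\leq1$.

If $\deg Z=2$, then $h^0(M'-Z)=2$ unless $Z\sim M'-K_C$, in which case $h^0(M'-Z)=3$. The exception occurs for at most one $Z$, as $C$ is not hyperelliptic. Thus $\dim W_2\leq2$.

A general pencil in $|M'|$ is therefore base point free, disjoint from $W_3$, and not contained in $W_2$. Together with $|M|$, it defines a morphism $C\to\PP^1\times\PP^1$ which is birational onto its image $\overline C$ and whose scheme-theoretic fibers have length at most $2$. So every singular point of $\overline C$ has multiplicity $2$.

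\medskip

\noindent\textbf{Step 3.} We construct the surface.

Let $R_1,R_2$ be the classes of the two rulings, with $R_1|_C\sim M$ and $R_2|_C\sim M'$. Then $\overline C\sim6R_1+4R_2$ has arithmetic genus $15$. Its singularities are resolved by blowing up $12$ double points, possibly infinitely near. Let $X$ be the resulting surface, and let $E_1,\dots,E_{12}$ be the total transforms of the exceptional curves. We identify $C$ with the strict transform of $\overline C$, and put
\[
L=3R_1+2R_2-\sum_{i=1}^{12}E_i .
\]
Then
\[
C\sim2L,\qquad K_X+L\sim R_1,\qquad L^2=0,\qquad K_X\cdot L=R_1\cdot L=2 .
\]
By adjunction, $K_C\sim(R_1+L)|_C$, and so $L|_C\sim\eta$.

The divisors $-L$ and $K_X-L$ have negative intersection with the nef class $R_1$. Hence $h^0(-L)=h^2(L)=0$. From the exact sequence
\[
0\to\sO_X(-L)\to\sO_X(L)\to\sO_C(\eta)\to0
\]
we get $h^0(L)=0$. Since $\chi(\sO_X(L))=0$, it follows that $h^1(L)=0$.

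\medskip

\noindent\textbf{Step 4.} We construct the fibration.

As $3\eta\sim0$, there is an exact sequence
\[
0\to\sO_X(L)\to\sO_X(3L)\to\sO_C\to0 .
\]
By Step 3, the constant section of $\sO_C$ lifts. This gives a divisor $D\in|3L|$ disjoint from $C$. The divisors $3C$ and $2D$ span a base point free pencil in $|6L|$, and we let $f\colon X\to\PP^1$ be the associated morphism.

Let $\delta$ be the degree of the finite part of the Stein factorization of $f$. Since the fiber $3C$ is irreducible, the fibration in this factorization has a fiber $mC$ with $m\delta=3$. Then $\sO_C(mC)=\sO_C(2m\eta)$ is trivial, so $m=3$ and $\delta=1$. Hence $f$ is a fibration. Its genus is $1+\frac12K_X\cdot6L=7$. The fiber $2D$ has even multiplicity, and this multiplicity is exactly $2$ by Proposition~\ref{prop: genus}.
\end{proof}

\subsection{Isotrivial fibrations}\label{sec: isotrivial}
The remaining cases of Theorem~\ref{thm: main3} are realized by quotients of products of curves. This is the standard construction of isotrivial fibrations (see \cite{Ser96}).

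\begin{prop}\label{prop: isotrivial}
Let $(p,q)\in\{(2,3),(3,4),(3,5)\}$ and $e\geq1$. Then there is a fibration of genus $pqe+1$ on a smooth projective rational surface with multiple fibers of multiplicities $p$ and $q$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm: genus 7}, we may assume that $(p,q,e)\neq(2,3,1)$. Let $G\subset\PGL_2(\CC)$ be $A_5$ if $(p,q)=(3,5)$, and $S_4$ otherwise. Then $\pi\colon\PP^1\to B$ has three branch points $a_1,a_2,a_3$, which we label so that $n_{a_1}=p$ and $n_{a_2}=q$. For these groups, the two fixed points of any nontrivial element lie in the same orbit.

Suppose that $g_1,\dots,g_s$ generate $G$, have product $1$, and have all their fixed points over $a_3$. Let $C\to\PP^1$ be a $G$-cover with these local monodromies, and let $X$ be the minimal resolution of $(C\times\PP^1)/G$. The surface $X$ is rational, since it is fibered in rational curves over $C/G=\PP^1$. The other projection $X\to B$ is a fibration with general fiber $C$. The group $G$ acts freely on $C\times\pi^{-1}(B\setminus\{a_3\})$, so the fibers over $a_1$ and $a_2$ have multiplicities $p$ and $q$.

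It remains to choose the $g_j$. In each case, we compute the genus by the Riemann--Hurwitz formula.
\begin{itemize}[leftmargin=*]
\item Let $(p,q)=(2,3)$. Take two $4$-cycles $\sigma,\tau$ which generate $S_4$. Start with $(\sigma,\sigma^{-1},\tau,\tau^{-1})$ or $(\sigma,\sigma,\sigma^2,\tau,\tau^{-1})$, and append pairs $(\sigma^2,\sigma^2)$ until there are $e-2$ involutions. Then $2g(C)-2=12e$.
\item Let $(p,q)=(3,4)$. Take three transpositions which generate $S_4$, each repeated twice in succession. Append pairs of equal transpositions until there are $2e+4$ entries. Then $2g(C)-2=24e$.
\item Let $(p,q)=(3,5)$. Let $\sigma,\tau$ generate a Klein four-subgroup of $A_5$, and let $\rho$ be an involution outside this subgroup. These three elements generate $A_5$. Start with $(\sigma,\tau,\sigma\tau,\rho,\rho)$ or $(\sigma,\sigma,\tau,\tau,\rho,\rho)$, and append pairs $(\rho,\rho)$ until there are $e+4$ entries. Then $2g(C)-2=30e$.\qedhere
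\end{itemize}
\end{proof}

\begin{rmk}
For the other coprime pairs, we have not determined the smallest possible genus. In particular, we do not know for which pairs the bound $g\geq pq+1$ is attained.
\end{rmk}

\section{Remarks on fibrations over $\PP^n$}\label{sec: higher}
Over $\PP^n$, the branch divisor which approximates the members of the linear system can be written down directly.

\begin{proof}[Proof of Theorem~\ref{thm: main4}]
Let $T_0,\dots,T_n$ be the homogeneous coordinates of the base, and put $k=\CC(T_1/T_0,\dots,T_n/T_0)$.

Assume (1), and let $d=\gcd(m_i,m_j)$ with $i\neq j$. The divisor of $T_i/T_j$ on $X$ is divisible by $d$. Since $\Pic(X)$ is torsion free, $T_i/T_j$ is a $d$-th power in $\CC(X)$. As $k$ is algebraically closed in $\CC(X)$, we get $d=1$.

Now assume (2).

\medskip

\noindent\textbf{Step 1.} We construct $X$ and $f$.

Put $N=2m_0\cdots m_n$. Choose $2n+2$ distinct complex numbers $a_i,b_i$ ($0\leq i\leq n$), and set
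\[
\lambda_i=(x-a_i)^{m_i}(x-b_i)^{N-m_i}.
\]
Let $K_0$ be the function field of $\PP^n\times\Aa^1$, with coordinates $(S_0:\dots:S_n)$ and $x$. We define a rational map to the base and a rational function $z$ by
\begin{equation}\label{eq: explicit}
T_i=S_i\lambda_i,\qquad z=\frac{\sum_iS_i(x-a_i)}{\sum_iS_i(x-b_i)} .
\end{equation}
The function $z$ is a non-constant fractional linear function of $x$. Hence
\[
K_0=k(x)=\CC(S_1/S_0,\dots,S_n/S_0,z).
\]
It follows that
\[
K:=K_0\big((S_1/S_0)^{1/N},\dots,(S_n/S_0)^{1/N},z^{1/N}\big)
\]
is purely transcendental over $\CC$. Let $X$ be a smooth projective model of $K$ on which $f=(T_0:\dots:T_n)$ is a morphism.

\medskip

\noindent\textbf{Step 2.} We show that $f$ is a fibration.

The function $z$ has a simple zero along the prime divisor $\Gamma=\{\sum_iS_i(x-a_i)=0\}$ of $\PP^n\times\Aa^1$. The slice of $\Gamma$ at a general value of $x$ is mapped onto the hyperplane
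\[
\sum_i\frac{x-a_i}{\lambda_i(x)}\,T_i=0 .
\]
This hyperplane moves with $x$, because the ratio of its first two coefficients vanishes at $x=b_1$. So $\Gamma$ dominates the base. It therefore defines a closed point of the $x$-line over $k$, different from the points $a_i$ and $b_i$.

Let $\ell$ be a prime. Suppose that, on this line,
\[
c\Div(z)+\sum_{i=1}^nc_i\Div(S_i/S_0)\equiv0\pmod\ell .
\]
Looking at $\Gamma$, we find that $\ell\mid c$. Put $c_0=-\sum_{i=1}^nc_i$. Looking at the points $a_i$, we find that $\ell\mid c_im_i$ for $0\leq i\leq n$. At most one $m_i$ is divisible by $\ell$, and $\sum_{i=0}^nc_i=0$. Hence $\ell\mid c_i$ for all $i$. By Lemma~\ref{lem: Kummer}, $k$ is algebraically closed in $K$.

\medskip

\noindent\textbf{Step 3.} We show that $m_i$ divides every coefficient of $f^*H_i$.

Let $E$ be a prime divisor on $X$, and let $v=\ord_E$. We scale the $S_i$ so that they lie in $K$ and $\min_iv(S_i)=0$. By the definition of $K$, the numbers $v(S_i)$ and $v(z)$ are divisible by $N$. The coefficient of $E$ in $f^*H_i$ is
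\[
v(T_i)-\min_jv(T_j),
\]
and $m_i$ divides $v(T_i)=v(S_i)+v(\lambda_i)$. So it suffices to show that $N$ divides $\min_jv(T_j)$.

If $v(x)<0$, then $v(\lambda_j)=Nv(x)$ for all $j$, and we are done. Suppose that $v(x)\geq0$. Then at most one of the functions $x-a_j$, $x-b_j$ ($0\leq j\leq n$) has positive valuation, and the others have valuation $0$. We are done if the minimum is attained at an index $j$ with $v(\lambda_j)=0$. Otherwise, there is an index $j$ such that
\[
\varepsilon:=\max\{v(x-a_j),v(x-b_j)\}>0,\qquad v(T_j)<v(T_i)=v(S_i)\ \text{ for all }i\neq j .
\]
Then $v(S_j)=0$, and $v(S_i)>v(\lambda_j)\geq\varepsilon$ for all $i\neq j$. In both the numerator and the denominator of $z$ in \eqref{eq: explicit}, the $j$-th term is therefore the unique term of smallest valuation. Thus
\[
v(z)=v(x-a_j)-v(x-b_j)=\pm\varepsilon .
\]
So $N$ divides $\varepsilon$, and hence it divides $v(T_j)=v(\lambda_j)$.

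\medskip

\noindent\textbf{Step 4.} We show that the greatest common divisor is exactly $m_i$.

The functions $S_j/S_0$ and $z$ are units at the generic point of $\{x=a_i\}\subset\PP^n\times\Aa^1$. So this divisor is unramified in $K$, and a divisorial valuation $v$ of $K$ lying over it satisfies $v(f^*H_i)=m_i$. Since $X$ is smooth, $v(f^*H_i)$ is an integral combination of the coefficients of $f^*H_i$. Their greatest common divisor thus divides $m_i$, and by Step 3 it is equal to $m_i$.
\end{proof}

\end{document}
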